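\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\WS}{\s{WS}}
\newcommand{\WSm}{\s{WSm}}
\newcommand{\ACA}{\s{ACA}_0}
\newcommand{\PA}{\s{PA}}
\newcommand{\Nat}{\s{Nat}}
\newcommand{\id}{\s{id}}
\newcommand{\lo}{\multimap}
\newcommand{\pr}{\rightsquigarrow}
\newcommand{\bg}{{!}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Let}{\mathbf{let}\ }
\newcommand{\In}{\ \mathbf{in}\ }
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}

\title{Finite Proofs for Provably Winning Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
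Proofs in the logic $\s{WS1}$ of Churchill, Laird and McCusker denote history-sensitive winning strategies. Its completeness theorem for finite proofs covers only strategies whose plays have bounded length. We remove this restriction for the propositional fragment, exponentials included, after adding one axiom scheme. The scheme denotes memoisation and makes no new sequent provable.

At every formula, a strategy is the denotation of a finite proof if and only if it is computable and provably winning in $\ACA$, the conservative second-order extension of Peano arithmetic. The proof reproduces the strategy move for move. The same holds for every stronger true theory, given recursion along its provably well-founded relations. Thus every computable winning strategy has a finite proof using one such relation. Without the new axiom, we show that the logic represents exactly the provably total functions of Peano arithmetic.
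\end{abstract}

\section{Introduction}

A full completeness theorem \cite{AJ} identifies the proofs of a logic with the strategies of a game model. Churchill, Laird and McCusker \cite{CLM} asked for a logic with this property for history-sensitive strategies, which model programs with state, and proposed the system $\s{WS1}$. They showed that a winning strategy whose plays have bounded length comes from a finite proof, and that any total strategy comes from an infinitely deep one. The strategies of most interest lie between these results. A reference cell or a coroutine has plays of unbounded length, yet it has a finite proof, obtained by coinduction. Which unbounded strategies have finite proofs?

The answer cannot be all the computable winning strategies. These include every computable stream of Booleans, and by diagonalisation no effective proof system denotes all of those. Clairambault \cite[\S3.3.3]{Cla} met the same question for innocent strategies and identified two obstacles. One must find the right class of strategies. Given a member of the class, one must then find invariants for a proof which denotes exactly that strategy.

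In this paper we overcome both obstacles in the history-sensitive setting. We work with the propositional fragment $\WS$ of $\s{WS1}$, extended by an axiom for memoisation. Its finite proofs turn out to denote exactly the strategies that can be proved winning in arithmetic, although the logic has no primitive numbers, quantifiers or atoms.

\subsection{Related Work}

The games descend from those of Blass \cite{Bla}, with the exponential and winning conditions of Hyland \cite{Hyl} and the sequoid of Laird \cite{Lai}. The coalgebraic reading of the exponential is developed in \cite{CLM,GL}.

In the presence of general recursion, every computable strategy is known to be definable. This was shown for PCF in \cite{AJM,HO}, and for the present games, without winning conditions, by Longley \cite{Lon}. Those results need not show that the defining program is total. In total settings, definability has been obtained with infinite terms or proofs \cite{BdL,Cla,CLM}. Finite proofs have instead been classified by the numerical functions they represent, notably by Curzi and Das \cite{CD} for logics with fixed points.

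The closest precedent for our choice of class is Japaridze's arithmetic $\mathbf{CLA9}$ \cite{Jap}. It proves a sentence just when Peano arithmetic proves that some particular machine wins it. Its language has no exponentials, so its plays have bounded length.

We borrow several techniques. The isolation of one stateful primitive follows the factorisation theorem of Abramsky and McCusker \cite{AM}, and reduction along retractions is standard in definability proofs such as \cite{Lon}. Our interpretation of arithmetic is a game-theoretic form of Friedman's translation \cite{Fri} and Krivine's realizability \cite{Kri}. Koppel, Scherer and Solar-Lezama \cite{KSS} use replay of a recorded interaction to implement control operators, and we use it in a similar way.

\subsection{Contribution}

Our main result, Theorem \ref{main}, is a full completeness theorem for finite proofs. It applies to all propositional formulas and asserts equality of strategies. To our knowledge it is the first such characterisation for a total calculus with unbounded interaction. It extends to every true theory containing $\ACA$, and it shows that one well-founded recursion suffices for any computable winning strategy.

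The difficulty is that an arithmetical proof of winning is classical and uses its hypotheses repeatedly, whereas a play takes place once, in an order fixed by the strategy. Our main construction converts an opponent who must be addressed in that order into one who can be questioned about any part of the play, any number of times. The arithmetical proof can then be run as a program against this opponent. Realizability shows that the program never departs from the given strategy, and typing shows that it always responds.

We do not know whether memoisation is already definable in $\WS$. It is provably winning, so any system with our completeness property must define it. For $\WS$ itself we obtain the exact class of representable numerical functions (Corollary \ref{functions}).

\section{Games and Strategies}

\subsection{Connectives}

We use the negative games of \cite[\S2]{CLM}. A game consists of a nonempty prefix-closed set of plays, in which Opponent starts and the players alternate, and a set of infinite plays won by Player. \emph{Formulas}, which we identify with their games, are given by
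\[ A,B ::= \mathbf 1 \mid \bot \mid A\otimes B \mid A\,\&\,B \mid A\oslash B\mid A\lo B\mid \bg A .\]
We write $\neg A$ for $A\lo\bot$. These are the negative formulas of $\s{WS1}$ without atoms or quantifiers. A positive formula $A^\perp$ has the same winning strategies and interderivable proofs with $\neg A$, so it needs no separate treatment.

The game $\mathbf 1$ has no moves and $\bot$ has one. A play of $A\,\&\,B$ is a play of one component, and likewise for the product $A^\omega$ of countably many copies of $A$. A play of $A\otimes B$ interleaves plays of $A$ and $B$. In $A\oslash B$ it must start in $A$. A play of $\bg A$ interleaves copies of $A$, called \emph{threads}, which are opened in order. In these three games only Opponent can change component. A play of $A\lo B$ interleaves a play of $B$, on the right, with a play of $A$, on the left, in which the roles are exchanged. Here only Player can change side.

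Call a play \emph{won} if it has finite even length or is infinite and won by Player, and \emph{lost} otherwise. The following holds for both finite and infinite plays.
\begin{itemize}
\item[(W)] A play of $A\lo B$ is won iff its left projection is lost or its right projection is won. A play of any other compound game is won iff all its projections are won.
\end{itemize}

A \emph{run} of a strategy $\sigma$ is a play in which Player follows $\sigma$ and to which, if it has finite odd length, $\sigma$ has no response. A strategy is \emph{winning} if all its runs are won; in particular it is total. A \emph{map} $A\to B$ is a winning strategy on $A\lo B$. It is \emph{strict} if it answers each opening move on the left.

Maps form a model of intuitionistic affine logic with all products. There is a copycat $\s{wk}:A\otimes B\to A\oslash B$, natural in $B$ and natural for strict maps in $A$. The game $\bg A$ is the final coalgebra of $A\oslash -$, so each $g:S\to A\oslash S$ has an anamorphism $\s{ana}(g):S\to\bg A$ \cite[\S5]{CLM}.

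\subsection{Provably Winning Strategies}

The theory $\ACA$ is second-order arithmetic with arithmetical comprehension and induction for sets \cite{Sim}. Throughout, $T$ is a true theory extending $\ACA$ in the same language. Moves and finite plays are coded by numbers.

\begin{definition}
A strategy is \emph{$T$-provably winning} if its responses are computed by a machine for which $T$ proves that every run is won. Here a machine has no response if it diverges or returns an illegal move. We omit $T$ when it is $\ACA$.
\end{definition}

Let $\PA(Y)$ be Peano arithmetic with a unary predicate $Y$, allowed in induction. For a primitive recursive relation $\prec$, let $\s{TI}(\prec)$ be the scheme of $\prec$-induction in this language, and $\s{WF}(\prec)$ the second-order axiom of $\prec$-induction for sets. We need two standard facts.

\begin{proposition}\label{aca}
\begin{enumerate}
\item If $\theta$ is arithmetical and $\ACA$ proves $\forall Y\theta(Y)$, then $\PA(Y)$ proves $\theta(Y)$. The same holds for $\ACA+\s{WF}(\prec)$ and $\PA(Y)+\s{TI}(\prec)$.
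\item Every $\Pi^1_1$ sentence is equivalent in $\ACA$ to some $\s{WF}(\prec)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), expand a model of the first-order theory by its parametrically definable sets. For (2), let $\prec$ be proper extension on the tree given by Kleene's normal form theorem \cite[Lemma V.1.4]{Sim}.
\end{proof}

\subsection{Values of Positions}

Runs from a given position, and runs of strategies for Opponent, are defined in the evident way.

\begin{proposition}\label{value}
For each formula $A$ one can compute, from a finite play $s$, a value $v_A(s)\in\{0,1\}$ and a strategy $\delta_s$ such that $\ACA$ proves the following. If $v_A(s)=1$, then $\delta_s$ is a strategy for Player whose runs from $s$ are all won. Otherwise it is a strategy for Opponent whose runs from $s$ are all lost.
\end{proposition}
\begin{proof}
We use induction on $A$. Put $v_{\mathbf 1}=1$ and $v_\bot=0$. For $\lo$, take the Boolean implication of the values of the projections. For the other connectives, take the minimum over the live components. All components are live, including unopened threads, except the rejected component of $\&$ and the second component of $A\oslash B$ when $A$ has no moves.

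Consider a connective other than $\lo$. With value $1$, Player follows the given strategy in each component. With value $0$, Opponent fixes a live component of value $0$ and plays only there. If this is an unopened thread, he takes the next one. If it is the second component of an unopened $A\oslash B$, he first makes any move in $A$. For $\lo$ the roles are dual. With value $0$, Opponent follows both strategies. With value $1$, Player fixes a side on which he can win and plays only there.

When a component is fixed, a run either leaves the adversary to move in another component for ever, or projects to a run of the chosen strategy. In each case (W) gives the stated outcome.
\end{proof}

Playing the two kinds of strategy against each other shows, in $\ACA$, that a move by Player never increases the value.

\section{The Logic $\WSm$}

\subsection{Proofs}

A map $A\to B$ is \emph{definable} if it is the denotation of a finite proof of $\vdash B,A^\perp$. A strategy on $A$ is regarded as a map $\mathbf 1\to A$. We use the rule names of \cite[\S3]{CLM}.

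By the embedding of intuitionistic linear logic \cite[Proposition 3.1]{CLM} and weakening, the maps definable in $\WS$ are closed under the operations of the affine $\lambda$-calculus with $\otimes$, $\&$, $\lo$ and $\bg$. We therefore write them as terms, with $\bg M$ for promotion, leaving dereliction and contraction implicit. They are closed under $\s{ana}$ by $\s P_{\s{ana}}$ and under $\id\oslash -$ by $\s P_{\id\oslash}$. The rules $\s P_{\s{mul}}$, $\s P^-_{\s{wk}}$, $\s P_\otimes$ and $\s P_\&$ give $\s{wk}$ and the copycats
\begin{gather*}
A\oslash B\to A,\qquad (A\oslash B)\,\&\,(B\oslash A)\cong A\otimes B,\\
(A\oslash S)\,\&\,(B\oslash S)\to(A\,\&\,B)\oslash S .
\end{gather*}

\begin{lemma}\label{basic}
The following are definable in $\WS$:
\begin{enumerate}
\item a left inverse $\s{dn}:\neg\neg A\to A$ of $\lambda x.\lambda k.kx$, which opens its argument, waits for the continuation to be called, and then plays copycat;
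\item a map $\s{efq}:\bot\to A$;
\item some map $\mathbf 1\to A$ if $v_A(\epsilon)=1$, and some map $A\to\bot$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the core rules upwards to $\vdash A$. They decompose the head formula and then collect the tail, leaving one sequent $\vdash\bot,A_j^\perp$ for each opening move $j$. (Take $A_j=\mathbf 1$ for an empty tail.) These steps remain valid with an extra formula at the end of each sequent. They therefore define the copycat isomorphism $\neg A_1\,\&\cdots\&\,\neg A_n\to A$. The dual rules derive $\vdash A^\perp,A_j^\perp$ from the identity on $A_j$, and so define its inverse. It remains to treat a negation, where $\s{dn}=\lambda\phi.\lambda a.\phi(\lambda x.xa)$.

For (2), take $\lambda x.\s{dn}(\lambda k.x)$.

For (3), use induction on $A$. Every case follows directly from the operations above except that of $A\oslash B$, where $A$ has value $1$ and some move, and $B$ has value $0$. There we have $A\oslash B\to A\oslash\bot$. The map $A\oslash\bot\to\bot$ which opens $A$ and then plays in $\bot$ has bounded plays. It is definable because every bounded winning strategy is \cite[Theorem 7.1]{CLM}.
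\end{proof}

\subsection{Memoisation}

By Lemma \ref{basic}, $\WS$ proves $A\lo\bg A$ for every formula $A$. That proof either discards its argument or refutes it. We add one which shares the argument among the threads.

\begin{definition}
A \emph{memoiser} is a provably winning strategy on $A\lo\bg A$ which obeys the following clauses for as long as one of them applies. Let $s$, the \emph{record}, be the play on the left, and let Opponent extend a thread $u$ by a move $a$.
\begin{itemize}
\item[(M1)] If $uab$ is a prefix of $s$, reply $b$.
\item[(M2)] If $u=s$ and $v_A(sa)\le v_A(s)$, play $a$ on the left and copy the reply to the thread.
\end{itemize}
\end{definition}

\begin{proposition}\label{memo}
Every formula has a memoiser.
\end{proposition}
\begin{proof}
While the clauses apply, every thread is a prefix of the record, and the value never increases along the record. Suppose that they cease to apply. If $v_A(s)=0$, follow $\delta_s$ on the left for ever, so that the left projection is lost. If $v_A(s)=1$, then every thread $u$ had value $1$ before the last move. Follow $\delta_u$ in each, so that all threads are won.

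If the clauses always apply, each thread is either a finite prefix of the record of even length, or the whole record. So all threads are won if the record is.
\end{proof}

\begin{definition}
The logic $\WSm$ is $\WS$ with the axioms $\vdash\bg A,A^\perp$, each denoting a fixed memoiser $\s m_A$.
\end{definition}

Our results do not depend on which memoisers are fixed. From now on definability refers to $\WSm$. Sections \ref{numbers}, \ref{families} and \ref{arith} do not use the new axioms.

\section{Representing Programs}

\subsection{Natural Numbers}\label{numbers}

Let $\Sigma=\neg\bot$ be the game of commands, with the copycat $\s{skip}$, and put $\Nat=\bg\Sigma\lo\Sigma$. Its winning strategies are the numerals $\underline n=\lambda f.\lambda x.f^nx$, and the successor $\s{succ}$ is definable. To \emph{read} a number is to open it and answer each call of $f$ at once, until it plays $x$. Coinduction lets these numerals iterate at every type.

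\begin{lemma}\label{iter}
If $h:\bg G\otimes C\to C$ is definable, so is the map $\bg G\otimes\Nat\otimes C\to C$ which first reads a number $n$ and then plays as the $n$-fold iterate of $h$.
\end{lemma}
\begin{proof}
Let $S=\bg G\otimes C\otimes\neg C$. Define maps $S\to\Sigma\oslash S$ and $S\to\bot\oslash S$ by sending $(g,c,k)$ to
\[ \s{wk}(\s{skip},(g,h(g,c),k))\qquad\text{and}\qquad\s{efq}(kc). \]
They form a coalgebra for $(\Sigma\,\&\,\bot)\oslash -$. Its anamorphism gives $S\to\bg(\Sigma\,\&\,\bot)\to\bg\Sigma\otimes\bot$. Apply the number to this pair, abstract $k$, and compose with $\s{dn}$. Each call by the number is answered at once and adds one application of $h$ to the state. When the number stops, $k$ receives the $n$-fold iterate.
\end{proof}

\subsection{Families of Maps}\label{families}

It is convenient to let a single move carry a number. \emph{Extended formulas} are generated from formulas by $\otimes$, $\&$, $\lo$, $\bg$ and $(-)^\omega$. They are only a notation. Let $\bar A$ be the formula obtained by replacing each $B^\omega$ by $\Nat\lo\bar B$.

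We define maps $\s e_A:A\to\bar A$ and $\s p_A:\bar A\to A$. At formulas they are identities. At $A^\omega$, the map $\s p$ sends $F$ to $\tup{\s p_A(F\underline n)}_n$, while $\s e$ first reads $n$ and then plays as $\s e_A\circ\pi_n$. The other cases are given by functoriality. By induction, $\s p$ is strict and $\s p\circ\s e=\id$.

\begin{definition}
A family of maps $g_n:A\to B$ between extended formulas is \emph{definable} if there is a definable $d:\bg\Nat\otimes\bar A\to\bar B$ with $g_n=\s p\circ d_n\circ\s e$, where $d_n=d(\bg\underline n,-)$. Families may have any finite number of parameters, including none.
\end{definition}

For a family $g_n:S\to X\otimes S$, the maps $\s{wk}\circ g_n$ form a coalgebra $\gamma:S\to X^\omega\oslash S$. We write $\s{obj}(g):S\to\bg(X^\omega)$ for its anamorphism. A thread opened in component $n$ is served by applying $g_n$ to the current state. The second result becomes the state for later threads.

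\begin{proposition}\label{closure}
Definable families are closed under:
\begin{enumerate}
\item the operations of the affine $\lambda$-calculus, applied pointwise;
\item projection $M[n]$ from $A^\omega$, and tupling $\tup{M_n}_n$ over a parameter;
\item primitive recursive substitutions and case distinctions on parameters, and iterated composition $g_{n-1}\circ\cdots\circ g_0$;
\item the operation $\s{obj}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $d$ as in the definition, apply Lemma \ref{iter} to the map $F\mapsto F\circ\bg\s{succ}$ on $\bg\Nat\lo\bar B$. Start from $\lambda m.d(m,a)$ and evaluate the result at $\bg\underline 0$. This gives a definable $d^\bullet:\Nat\otimes\bar A\to\bar B$ which first reads $n$ and then plays as $d_n$.

It follows by induction that each $\s e\circ\s p$ is definable: at $A^\omega$, curry $d^\bullet$ for $d(m,F)=\s e_A\s p_A(Fm)$. So we may always choose $d$ with $d_n=\s e\circ g_n\circ\s p$.

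(1) Such representatives compose, since $\s p\circ\s e=\id$. The structural maps commute with $\s e$ and $\s p$ by naturality. Parameters can be shared and promoted because $\bg\underline n$ is a comonoid morphism.

(2) Projection is represented by application, and tupling by the currying of $d^\bullet$.

(3) Iteration on $\bg\Nat\otimes\bar A$, incrementing the first component, gives iterated composition. Taking $A=\bg\Nat$ gives primitive recursion on promoted numerals. Iterating $\tup{\pi_2,\pi_2}$ on $\bar B\,\&\,\bar B$ and taking the first projection gives a test for zero.

(4) On the state $\bg\Nat$, take the two methods $m\mapsto(\s{skip},\bg\s{succ}\,m)$ and $m\mapsto(m,m)$. Their anamorphism, started at $\bg\underline 0$, is a counter $(\s{inc},\s{get}):\bg\Sigma\otimes\bg\Nat$. Using a fresh counter, define $c:\bar S\to(\Nat\lo\bar X)\otimes\bar S$ by
\[ c(s)=\Let (x,s')=d^\bullet(\s{get},s)\In\bigl(\lambda\nu.\s{dn}(\lambda k.\nu\;\s{inc}\;(kx)),\ s'\bigr). \]
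Suppose that play starts in the first component and that $\nu=\underline n$. The counter is incremented $n$ times before $d^\bullet$ reads it, so $(x,s')$ plays as $d_n(s)$. Hence
\[ (\s p_{X^\omega}\oslash\id)\circ\s{wk}\circ c\circ\s e_S=(\id\oslash\s e_S)\circ\gamma. \]
Since $\s p$ is strict, finality gives $\s{obj}(g)=\bg\s p\circ\s{ana}(\s{wk}\circ c)\circ\s e_S$. Any further parameters are carried in the state.
\end{proof}

The maps $\s{dn}$ and $\s{efq}$ transfer along $\s e$ and $\s p$ to extended formulas. We write $\iota=\neg(\bot^\omega)$ for the game of one question with a numerical answer, and put
\[ \s{ret}\,n=\lambda k.k[n],\qquad M;N=\lambda k.M\tup{Nk}_n,\qquad \s{dup}=\s{obj}(\s{efq}\circ\pi_n). \]
Thus $\s{dup}:\bot^\omega\to\bg(\bot^\omega)$ copies the first move to the left, which ends the play.

\subsection{Programs}

A \emph{program} $A\pr B$ is a definable map $\bg\bot\otimes A\to B$. Programs compose by sharing $\bg\bot$, and Proposition \ref{closure} applies to them. To \emph{abort} is to play in $\bg\bot$. By $\s{efq}$ there is a program $\s{abort}$ of every type. We identify a map with the corresponding strategy that never aborts. We shall use $\s{abort}$ for cases that cannot arise, and eliminate it at the end.

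Say that a program $X\pr\bg X$ \emph{shares} if it obeys (M1) and (M2), without the condition on values, for as long as no thread deviates from the record.

\begin{lemma}\label{share}
For each extended formula $X$, some program $\s{mem}:X\pr\bg X$ shares.
\end{lemma}
\begin{proof}
Put
\[ \s{mem}(x)=\Let y=\s m_{\bot\lo\bar X}(\lambda z.\s e\,x)\In\bg\bigl(\s p(y\;\s{abort})\bigr). \]
Every position of $\bot\lo\bar X$ has value $1$, so the condition in (M2) is vacuous. The record contains no move in $z$, so the threads do not abort.

Since $\s p\circ\s e=\id$, an even-length play $u$ of $X$ determines the play $\bar u$ of $\bar X$ which $\s e$ and $\s p$ exchange while copying $u$. This assignment preserves prefixes. If the record in $X$ is $s$, the record of the memoiser is $\bar s$. A thread which replays part of $s$ makes its copy of $\s p$ replay part of $\bar s$, and is answered by (M1). A thread which extends $s$ is connected by (M2) to $\s e$, and so sees a copycat.
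\end{proof}

\subsection{Well-founded Recursion}

Let $\prec$ be primitive recursive and $C$ an extended formula. Let $\s{rec}$ be the least strategy on $\bg\bot\otimes\bg((\bg(C^\omega)\lo C)^\omega)\lo C^\omega$ satisfying
\begin{equation}\label{rec}
\s{rec}(F)[x]=F[x]\bigl(\bg\tup{\ite{y\prec x}{\s{rec}(F)[y]}{\s{abort}}}_y\bigr).
\end{equation}
It is computable by unfolding. Lemma \ref{sound} will show that it is winning when $\prec$ is well-founded.

\begin{definition}
The logic $\WSm[T]$ extends $\WSm$ by an axiom denoting $\s e\circ\s{rec}\circ\s p$, for each $C$ and each $\prec$ such that $T$ proves $\s{WF}(\prec)$.
\end{definition}

\section{Replaying a Play}

\subsection{Forests}

Define extended formulas by
\[ U_0=\mathbf 1,\qquad U_{k+1}=\bg((\neg U_k)^\omega). \]
Write $A\le B$ if there are programs $i:A\pr B$ and $r:B\pr A$ with $r\circ i=\id$.

\begin{proposition}\label{retract}
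For each formula $A$ there is a $k$ with $A\le U_k$.
\end{proposition}
\begin{proof}
The relation $\le$ is transitive and is preserved in each argument by $\otimes$, $\&$, $\lo$, $\bg$ and $(-)^\omega$. We have $A\le\neg\neg A$ and $A\le A^\omega$. Filling unused components with $\s{abort}$ gives $\mathbf 1\le A$, $A\le A\,\&\,B$ and $A\le A\oslash B$. It also gives $A\le\bg(A^\omega)$, by applying $\s{obj}$ to $x\mapsto(x,\s{abort})$. Therefore $U_k\le U_{k+1}$ and $\neg U_k\le U_{k+1}$. Moreover $U_k\otimes U_k\cong U_k$, since $\bg X\otimes\bg Y\cong\bg(X\,\&\,Y)$ and $X^\omega\,\&\,X^\omega\cong X^\omega$.

Now use induction on the formula. We have $\bot\cong\neg U_0$. If $A,B\le U_k$, then
\begin{gather*}
A\,\&\,B,\ A\oslash B\ \le\ (A\oslash B)\,\&\,(B\oslash A)\cong A\otimes B\le U_k,\\
A\lo B\le U_k\lo\neg\neg U_k\cong\neg(U_k\otimes\neg U_k)\le U_{k+2},\\
\bg A\le\bg\neg\neg U_k\le\bg\neg U_{k+1}\le U_{k+2}.\qedhere
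\end{gather*}
\end{proof}

A move of $U_k$ is a sequence $(i_1,n_1)\cdots(i_j,n_j)$ with $1\le j\le k$, giving a thread and a product component at each stage. Its \emph{depth} is $j$ and its \emph{tag} is $n_j$. Its \emph{parent} is obtained by deleting the last pair, the empty sequence being a formal \emph{root}. Opponent owns the moves of odd depth. Since threads are opened in order, a play is determined by the parent and tag of each successive move.

Within a play, call a move or the root \emph{good} if none of its children is good. By (W), the play is won iff the root is good.

\subsection{Specifications}

\begin{definition}
A \emph{specification} on a game is a nonempty prefix-closed set of its plays. A strategy \emph{respects} it if every response to a play in the specification yields a play in the specification.
\end{definition}

Each connective acts on specifications, by requiring all projections to lie in the given ones. Every strategy respects the \emph{trivial} specification $\{\epsilon\}$. On $\bot$ there is one other specification, which we call \emph{full}. For a program we write $g:\mathcal A\Rightarrow\mathcal B$ if it respects $\mathcal A\lo\mathcal B$ with the trivial specification on $\bg\bot$. Such a program does not abort while the other side keeps to the specification.

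\begin{lemma}\label{respect}
The operations in Proposition \ref{closure}(1)--(3) obey their typing rules with specifications in place of games.
\end{lemma}
\begin{proof}
For composition, suppose that the external Opponent keeps to the specifications. The first move of the interaction to leave one of them would be a response, by one of the two strategies, to a play in its own specification. This is impossible. The structural maps copy moves between components with equal specifications. Tensor, tupling and promotion run separate copies of their arguments, and currying only renames moves. Each instance of (3) is a given program or a finite composite.
\end{proof}

For the rest of this section, fix $K$ and a finite play $f$ of $U_K$. \emph{The programs we construct do not depend on $f$.} Only their specifications do.

A \emph{node} is a prefix of $f$, or its code. We identify $\epsilon$ with the root, and each other node with its last move. Thus $p\sqsubseteq q$ means that $p$ occurs no later than $q$. A node of depth $K-k$ has \emph{level} $k$.

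Let $f^\sharp$ be $f$ with the tag of each move replaced by its node, which we call its \emph{stamp}. For $c$ of level $k$, the proper descendants of $c$ in $f^\sharp$ form a play $f_c$ of $U_k$. Its threads are the plays $d\,f_d$ of $\neg U_{k-1}$, for the children $d$ of $c$. The terms Opponent and Player, applied to moves of $f_c$, refer to $U_k$.

We define three specifications on $U_k$, all trivial at level $0$:
\[ \mathcal T_c=\{s:s\sqsubseteq f_c\},\qquad
\mathcal R_c=\bg\prod_d\neg\mathcal T_d,\qquad
\mathcal E_c=\bg\prod_d\neg\mathcal E_d. \]
In each product, $d$ ranges over the children of $c$, and all other components are trivial. So $\mathcal T_c$ prescribes the exact play. The specification $\mathcal R_c$ allows its threads to be repeated and interleaved freely, and $\mathcal E_c$ allows this at every depth. Our aim is to pass from $\mathcal T_\epsilon$ to $\mathcal E_\epsilon$.

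A node $p$ codes the whole play up to $p$, so information about earlier moves is primitive recursive in $p$. The functions of parameters used below are of this kind. They take arbitrary values on inputs not of the intended form.

\subsection{Stamps and Tables}

We need a copycat which consults a \emph{hook} $h:\bg(\iota^\omega)$ at each move. Define $\s{relay}_k^w:\bg(\iota^\omega)\otimes U_k\to U_k$, with a list $w$ as parameter. It is trivial for $k=0$, and
\[ \s{relay}_{k+1}^w(h,u)=\bg\bigl\langle\lambda a.\,h[wn]\,\tup{u[n'](\s{relay}^{wn}_k(h,a))}_{n'}\bigr\rangle_n. \]
We omit $w$ when it is empty. By induction on $k$, the relay holds back each incoming move, from either side, and calls $h$ in a new thread. The argument of the call lists the incoming tags of the move's ancestors and of the move itself. The relay then copies the move to the other side, with the answer as its tag. The list has odd length just when the move came from the right.

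\begin{lemma}\label{stamp}
There is a program $\s{stamp}:\{s:s\sqsubseteq f\}\Rightarrow\mathcal T_\epsilon$.
\end{lemma}
\begin{proof}
Use the relay with a hook built by $\s{obj}$ on the state $\iota$. On a list of odd length ending in $p$, the hook stores $\s{ret}\,p$ and answers with the original tag of the last move of $p$. On a list of even length ending in $c,n$, it reads the stored $p$. It then answers with the code of $p$ extended by a move with parent $c$ and tag $n$. By induction along the play, the relay turns each Opponent move of $f^\sharp$ into that of $f$, and each Player move of $f$ into that of $f^\sharp$.
\end{proof}

\begin{lemma}\label{tab}
There is a program $\s{tab}:U_{k+1}\pr U_{k+1}$ which opens at most one thread on the left for each tag, and shares it among all threads with that tag on the right, for as long as no thread deviates from its record.
\end{lemma}
\begin{proof}
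Take $\s{obj}(g)$, where $g_d:U_{k+1}\pr\neg U_k\otimes U_{k+1}$ is
\[ g_d(t)=\Let y=\s{mem}(t[d])\In\bigl(y,\ \bg\tup{\ite{d'=d}{y}{t[d']}}_{d'}\bigr). \]
The successive threads with tag $d$ are served by a chain of copies of $\s{mem}$, which threads with other tags bypass. The first copy is applied to a thread of the argument. Each later copy is applied to a thread of its predecessor. A move passes along the chain until some copy has recorded it. It therefore reaches the argument iff no thread with tag $d$ has made it before.
\end{proof}

\subsection{Driving a Play}

We next make a play advance to a given move. For a move $p$ of $c\,f_c$, let $p^+$ be its successor in that play, if there is one.

\begin{lemma}\label{drive}
For each $k$ there are families of programs
\[ \s{call}_{c,p}:\neg U_k\pr\iota,\qquad\s{run}_{c,p}:U_k\pr\iota \]
with the following behaviour when $c$ is a node of level $k$.
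\begin{enumerate}
\item Let $p$ be $c$ or a Player move of $f_c$. Against replies in $\neg\mathcal T_c$, the program $\s{call}_{c,p}$ plays out $c\,f_c$ up to $p$ on the left. On receiving $p^+$ it answers $p^+$.
\item Let $p$ be an Opponent move of $f_c$. Against replies in $\mathcal T_c$, the program $\s{run}_{c,p}$ plays out $f_c$ up to $p$ on the left. On receiving $p^+$ it answers $p^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. At level $0$, $\s{call}$ just opens its argument, and (2) is vacuous.

Let $k>0$. For (2), let $p_1\sqsubset\cdots\sqsubset p_j=p$ be the Opponent moves of $f_c$ up to $p$. Let $d_i$ be the child of $c$ whose thread contains $p_i$. Put
\begin{align*}
\s{flush}_{c,p}(t)&=\s{call}_{d_1,p_1}(t[d_1]);\ \cdots\ ;\ \s{call}_{d_j,p_j}(t[d_j]),\\
\s{run}_{c,p}&=\s{flush}_{c,p}\circ\s{tab}.
\end{align*}
The $i$th call opens a new thread, replays the earlier moves of $d_i\,f_{d_i}$, and plays $p_i$. Only $p_i$ is new, so only $p_i$ is copied to the left. Its successor in $f_c$ lies in the same thread, since Player cannot change thread. This proves (2).

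For (1), let $p_d$ be the last move of $f_d$ that occurs no later than $p$, and put
\begin{multline*}
\s{call}_{c,p}(x)=\lambda k.\,\Let k'=\s{dup}\,k\In\\
x\bigl(\bg\tup{\lambda a.\,\ite{d\sqsubseteq p}{\s{run}_{d,p_d}(a)\,k'}{k'[d]}}_d\bigr).
\end{multline*}
The part of $f_c$ up to $p$ has even length, and hence so has each of its threads. So for each child $d\sqsubseteq p$, the move $p_d$ exists and is an Opponent move of $f_d$.

Suppose that the program receives a move $q$ of $f_c$ in the thread of $d$. If $q$ precedes $p$, its successor lies in the same thread, no later than $p_d$, and $\s{run}_{d,p_d}$ plays it. Otherwise $q=p^+$. Either $q=d$ opens a new thread, and the program answers $d$, or $q$ follows $p_d$ in $f_d$, and $\s{run}_{d,p_d}$ passes $q$ to $k'$.
\end{proof}

\subsection{Freeing the Order of Moves}

\begin{lemma}\label{reorder}
At each level there is a family of programs $\s{free}_c:\mathcal T_c\Rightarrow\mathcal R_c$. Conversely, $\id:\mathcal R_c\Rightarrow\mathcal T_c$.
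\end{lemma}
\begin{proof}
Level $0$ is trivial. At level $k>0$, put
\[ \s{free}_c(u)=\Let t=\s{tab}(u)\In\s{relay}_k(\bg\tup{H_w}_w,\ t). \]
For a list $w$ ending in $p$, take $H_w=(\s{flush}_{c,p}(t);\s{ret}\,p)$ if $w$ has odd length, and $H_w=\s{ret}\,p$ otherwise.

We claim that throughout the interaction, every thread on $t$ follows a thread of $f_c$, and the play on the left is a prefix of $f_c$. By Lemma \ref{tab}, the left play consists of the first occurrences of the moves made on $t$.

Suppose that Opponent plays $p$ on the right, within $\mathcal R_c$. The hook goes through $p_1,\dots,p_j=p$ in order. When it reaches $p_i$, all earlier moves of $f_c$ have occurred. So if $p_i$ is new, it is the next move of $f_c$. If the hook returns, both $p$ and $p^+$ are on record. The relay then plays $p$ in its own thread and receives $p^+$, with no move on the left. It copies $p^+$ to the right, as $\mathcal R_c$ requires. This proves the claim and the first statement.

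For the converse, an Opponent move of $f_c$ is permitted by $\mathcal R_c$. A reply within $\mathcal R_c$ is the next move of the same thread, and this is also the next move of $f_c$.
\end{proof}

\begin{proposition}\label{up}
At each level there are families of programs $\s{up}_c:\mathcal T_c\Rightarrow\mathcal E_c$ and $\s{down}_c:\mathcal E_c\Rightarrow\mathcal T_c$.
\end{proposition}
\begin{proof}
At level $0$ take identities. At higher levels put
\begin{align*}
\s{up}_c(u)&=\Let t=\s{free}_c(u)\In\bg\tup{\lambda a.\,t[d](\s{down}_d\,a)}_d,\\
\s{down}_c(u)&=\bg\tup{\lambda a.\,u[d](\s{up}_d\,a)}_d.
\end{align*}
By induction and Lemma \ref{respect}, the two promoted terms take $\mathcal R_c$ to $\mathcal E_c$ and $\mathcal E_c$ to $\mathcal R_c$ respectively. Nothing is required at tags which are not children of $c$. Now apply Lemma \ref{reorder}.
\end{proof}

\section{Semantics of Arithmetic}\label{arith}

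We present $\PA(Y)$ with symbols for the primitive recursive functions and with the logical constants $\to$, $\forall$, $\s{true}$ and $\s{false}$. We count $\s{false}$ as an atom. It suffices to use minimal logic with the following axioms: stability $\neg\neg\alpha\to\alpha$ for atoms, induction, and the equality and defining axioms. Stability for all formulas then follows. The equality and defining axioms are \emph{simple clauses}: implications $\alpha_1\to\cdots\to\alpha_r\to\beta$ between atoms in which at most one premise mentions $Y$.

Assign games to arithmetical formulas by
\[ |\s{true}|=\mathbf 1,\quad|\alpha|=\bot,\quad|\phi\to\psi|=\bg|\phi|\lo|\psi|,\quad|\forall x\phi|=|\phi|^\omega. \]
Given a set $Y$ and values for the free variables, we define a specification $\|\phi\|$ on $|\phi|$. A true atom has the trivial specification and a false atom has the full one. Further,
\[ \|\phi\to\psi\|=\bg\|\phi\|\lo\|\psi\|,\qquad\|\forall x\phi\|=\prod_n\|\phi(n)\|. \]

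\begin{proposition}\label{realize}
Suppose that $\PA(Y)$ derives $\phi$ from $\psi_1,\dots,\psi_r$. Then there is a family of programs, indexed by the values of the free variables, which for every $Y$ satisfies
\[ g:\bg\|\psi_1\|\otimes\cdots\otimes\bg\|\psi_r\|\Rightarrow\|\phi\|. \]
The same holds for $\PA(Y)+\s{TI}(\prec)$ if $\prec$ is well-founded and recursion on $\prec$ is allowed. Moreover, each simple clause has a family of programs which respects its specification whenever the clause is true.
\end{proposition}
\begin{proof}
The rules of minimal logic are interpreted by Lemma \ref{respect}. Induction is interpreted by iterated composition of the step hypothesis on $\bg|\phi|$.

For stability take $\lambda k.k(\bg\lambda a.a)$. If $\alpha$ is true, the specification is trivial. If it is false, every play is allowed.

For a simple clause, test the premises that do not mention $Y$. If one is false, return that argument. Otherwise return the remaining argument, or $\s{abort}$ if there is none. If the conclusion is true, nothing is required. If it is false and the clause is true, the argument returned belongs to a false premise, whose specification is full.

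For $\prec$-induction, let $G$ be the hypothesis $\forall x(\forall y(y\prec x\to\phi(y))\to\phi(x))$. Take $\s{rec}(F)$, where
\[ F=\bg\bigl\langle\lambda r.\,G[x]\bigl(\bg\tup{\lambda a.\,\ite{y\prec x}{r[y]}{\s{efq}\,a}}_y\bigr)\bigr\rangle_x. \]
By equation \eqref{rec} and $\prec$-induction, its $x$th component respects $\|\phi(x)\|$. In the second branch $a$ has the full specification, so $\s{efq}$ may play there.
\end{proof}

The specification $\mathcal E_c$ is an instance of this interpretation. Let $\chi(c,d)=d$ if $d$ codes a play of $U_K$ which extends $c$ and whose last move is a child of $c$. Otherwise let $\chi(c,d)$ be a fixed number coding no play. Put
\[ W_0(c)=\s{true},\qquad W_{k+1}(c)=\forall d\,\bigl(W_k(d)\to Y(\chi(c,d))\bigr). \]

\begin{lemma}\label{wins}
Let $Y$ be the complement of the set of finite prefixes of a play $f$ of $U_K$, and let $c$ be a node of level $k$. Then $W_k(c)$ holds iff $c$ is good, provably in $\ACA$. If $f$ is finite, then $\bg\|W_k(c)\|=\mathcal E_c$.
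\end{lemma}
\begin{proof}
The atom $Y(\chi(c,d))$ is false just when $d$ is a child of $c$ in $f$. Both claims follow by induction on $k$. For the second, the component $d$ is $\neg\bg\|W_{k-1}(d)\|$ at a child, and is trivial otherwise.
\end{proof}

\section{Full Completeness}

\begin{theorem}\label{main}
Let $\sigma$ be a strategy on a formula $A$.
\begin{enumerate}
\item $\sigma$ is the denotation of a finite $\WSm$ proof of $\vdash A$ iff it is provably winning in $\ACA$.
\item For every true theory $T$ extending $\ACA$, $\sigma$ is the denotation of a finite $\WSm[T]$ proof of $\vdash A$ iff it is $T$-provably winning.
\end{enumerate}
\end{theorem}

We prove the two directions in turn.

\subsection{Soundness}

\begin{lemma}\label{sound}
The $T$-provably winning maps are closed under composition. They include $\s e$, $\s p$ and the denotations of all $\WSm[T]$ proofs.
\end{lemma}
\begin{proof}
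The semantics of \cite[\S5]{CLM} builds denotations from fixed copycats by pairing, currying, the functors $\otimes$, $\oslash$ and $\lo$, composition and $\s{ana}$. Each of these operations acts effectively on machines. We check in $\ACA$ that they preserve winning.

For copycats, pairing, currying and the functors, this follows directly from (W), as it does for $\s e$ and $\s p$. The strictness needed for $\oslash$ concerns finitely many opening moves, and is verified by computation. Memoisers are provably winning by definition.

A run of the composite of $A\to B$ and $B\to C$ determines a maximal interaction of the two machines. This exists by arithmetical comprehension, and its two projections are runs. That remains so if a machine fails to respond or the hidden interaction is infinite. If the play in $A$ is won, then so is the play in $B$, and hence that in $C$.

A run of $\s{ana}(g)$ similarly determines an interaction of a chain of copies of $g$, the $n$th playing on $S_n\lo A_n\oslash S_{n+1}$. If the play in $S_n$ is won, then so are those in $A_n$ and $S_{n+1}$. For a fixed interaction, being won is an arithmetical property of $n$. By induction, if the play in $S_0$ is won, then so is every thread $A_n$.

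A run of $\s{rec}$ in component $x$ determines an interaction in the right side of \eqref{rec}. Each recursive call in it is a run in a component $y\prec x$. Repeating this gives a tree of runs, labelled by components and uniformly computable from the given run. By the preceding cases, a run in the tree is won if all its children are. Consider the set of $x$ such that all runs in the tree with label $x$ are won. It is arithmetical, so by $\s{WF}(\prec)$ it contains every $x$.
\end{proof}

\subsection{Definability}

Let $\sigma$ be provably winning. For part (2), winning is a $\Pi^1_1$ statement, so Proposition \ref{aca} gives an equivalent sentence $\s{WF}(\prec)$ which $T$ proves. In that case, add $\s{WF}(\prec)$ to $\ACA$, $\s{TI}(\prec)$ to $\PA(Y)$, and recursion on $\prec$ to $\WSm$ throughout this subsection.

Put $N=\neg A$ and $\sigma'=\lambda k.k\sigma:N\to\bot$. By Proposition \ref{retract}, choose $i:N\pr U_K$ and $r:U_K\pr N$ with $r\circ i=\id$. By Lemma \ref{sound}, the map
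\[ \tau=\sigma'\circ r:\bg\bot\otimes U_K\to\bot \]
is provably winning. Fix a machine witnessing this. After the opening move, $\tau$ supplies the Opponent moves of a play of $U_K$, unless it aborts. A play \emph{follows} $\tau$ if its Opponent moves are supplied in this way.

We use two primitive recursive relations, written as atoms. The relation $R(p,q,z)$ says that $p$ and $q$ are comparable plays of $U_K$, with the following further condition: if $p$ is a proper prefix of $q$ of even length, and $z$ is a halting computation of $\tau$ at $p$, then its output is the next move of $q$. The relation $D(p,z)$ holds unless $p$ is a play of even length and $z$ is a halting computation of $\tau$ at $p$. Consider the sentences
\begin{align*}
H_1&:\ \neg Y(\epsilon),\\
H_2&:\ \forall p,q\ \bigl(q\sqsubseteq p\to Y(q)\to Y(p)\bigr),\\
H_3&:\ \forall p,q,z\ \bigl(\neg Y(p)\to\neg Y(q)\to R(p,q,z)\bigr),\\
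H_4&:\ \forall p,z\ \bigl(\neg Y(p)\to\forall q\,(|q|=|p|+2\to Y(q))\to D(p,z)\bigr),\\
H_5&:\ W_K(\epsilon).
\end{align*}

\begin{lemma}\label{contra}
$\PA(Y)$ derives $\s{false}$ from $H_1,\dots,H_5$.
\end{lemma}
\begin{proof}
By Proposition \ref{aca} we may argue in $\ACA$. By $H_1$--$H_3$, the complement of $Y$ is a nonempty prefix-closed chain of plays. We show by induction that it contains a play of each even length which follows $\tau$. Given such a $p$, the machine halts at $p$, because $\tau$ is winning. Then $H_4$ gives an element two moves longer. By $H_3$, it extends $p$ with the move chosen by $\tau$.

The chain therefore consists of the prefixes of an infinite play following $\tau$. By $H_5$ and Lemma \ref{wins}, this play is won in $U_K$. So the corresponding run of $\tau$ is lost, a contradiction.
\end{proof}

We now interpret this derivation with a \emph{finite} play in place of the infinite one. The sentence $H_4$ then fails at the end of the play. Its specification can still be respected, because a program that asks for the next move receives no reply.

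\begin{proposition}\label{follow}
There is a program $t:U_K\pr\bot$ which contains every play of $\tau$ in which $\tau$ does not abort.
\end{proposition}
\begin{proof}
Let $f$ be any play of finite odd length which follows $\tau$, and let $Y$ be the complement of its set of nodes. We give programs $h_j:\bg\mathcal T_\epsilon\Rightarrow\|H_j\|$, for $j\le4$, which do not depend on $f$. Write $v$ for their argument.

We use the following observation. If $x$ has specification $\|\neg Y(p)\|$, then $x(\bg M)$ respects the full specification on $\bot$, provided that $M$ does so when $p$ is a node. Indeed, when $p$ is not a node, the argument of $x$ has the trivial specification.

Take $h_1=\lambda a.a$. The sentence $H_2$ is a true simple clause, so Proposition \ref{realize} gives $h_2$. Put
\[ h_3=\tup{\lambda x.\lambda y.\,x(\bg(y(\bg\s{abort})))}_{p,q,z}. \]
If $R(p,q,z)$ holds, nothing is required. Otherwise $p$ and $q$ are not both nodes, and the observation applies.

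Next let $pb$ be $p$ extended by the output of $z$, and put
\[ h_4=\Bigl\langle\lambda x.\lambda y.\,x\bigl(\bg(\s{run}_{\epsilon,pb}(v)\,\tup{y[q](\bg\s{abort})}_q)\bigr)\Bigr\rangle_{p,z}. \]
We may assume that $D(p,z)$ fails and, by the observation, that $p$ is a node. Since $f$ has odd length and follows $\tau$, the play $pb$ is a node too. By Lemma \ref{drive}, the only answer that $\s{run}_{\epsilon,pb}(v)$ can give is the node $q$ of length $|p|+2$. For this $q$, the atom $|q|=|p|+2$ has the trivial specification and $Y(q)$ has the full one. So $y[q](\bg\s{abort})$ respects the full specification, as required.

Let $g$ be the program obtained from Lemma \ref{contra} and Proposition \ref{realize}, and define
\[ t(u)=\Let v=\s{mem}(\s{stamp}\,u)\In g\bigl(\bg h_1,\ \bg h_2,\ \bg h_3,\ \bg h_4,\ \s{up}_\epsilon(v)\bigr). \]
Since $\s{mem}$ shares, we have $\s{mem}:\mathcal T_\epsilon\Rightarrow\bg\mathcal T_\epsilon$. By Proposition \ref{up} and Lemma \ref{wins}, the last argument of $g$ respects $\mathcal E_\epsilon=\bg\|H_5\|$. With Lemma \ref{stamp}, we conclude that $t$ takes $\{s:s\sqsubseteq f\}$ to the full specification on $\bot$.

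Now $t$ is a program, so it is winning, and in particular total. At each even-length prefix of $f$ it must respond. The only response allowed by the specification is the next move of $f$. Since $t$ does not depend on $f$, this holds for every $f$.
\end{proof}

It remains to return to $A$ and to eliminate $\s{abort}$. The composite $\tau\circ i=\sigma'$ never aborts. Hence each of its interactions is also an interaction of $t\circ i$. As $\sigma'$ is total, $t\circ i=\sigma'$.

The strategy $\sigma'$ wins $N$ for Opponent. So every position that it reaches, including $\epsilon$, has value $0$. By Lemma \ref{basic} there is a definable $\rho:N\to\bot$. Consider the definable map
\[ N\xrightarrow{\ \s m_N\ }\bg N\longrightarrow\bg N\otimes\bg N\xrightarrow{\ \bg\rho\otimes\s{der}\ }\bg\bot\otimes N\xrightarrow{\ t\circ i\ }\bot. \]
Since $t\circ i$ never aborts, only one thread of $\bg N$ is opened, and it follows $\sigma'$. Clause (M2) always applies to it, so the composite is $\sigma'$. Currying and composing with $\s{dn}$ gives a finite proof denoting $\sigma$. Theorem \ref{main} is proved.

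\subsection{Consequences}

\begin{corollary}
A strategy on a formula is computable and winning iff it is denoted by a finite proof in $\WSm$ extended with recursion on a single primitive recursive well-founded relation.
\end{corollary}
\begin{proof}
Take $T$ to be the set of all true sentences. The proof above uses one relation.
\end{proof}

The next result concerns the original logic of \cite{CLM}. A map $\Nat\to\Nat$ \emph{represents} $F$ if it sends each $\underline n$ to $\underline{F(n)}$.

\begin{corollary}\label{functions}
The functions represented by proofs of $\WS$, and also those represented by proofs of $\WSm$, are exactly the provably total recursive functions of Peano arithmetic.
\end{corollary}
\begin{proof}
If a proof represents $F$, then by the proof of Lemma \ref{sound}, $\ACA$ proves that its composite with every numeral is winning. Hence reading that composite terminates. So $F$ is provably total in $\ACA$, and therefore in $\PA$.

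Conversely, let the atom $\theta(x,z)$ say that $z$ is not a halting computation of a machine for $F$ on $x$, and suppose that $\PA$ proves $\neg\forall z\,\theta(x,z)$. Proposition \ref{realize} gives a family $g_n:\bg\bot\otimes\bg(\bot^\omega)\to\bot$, definable in $\WS$. Being total and respecting its specification, $g_n$ plays the halting computation on $n$. Write $o(z)$ for the output of $z$. Then
\[ \underline{F(n)}=\lambda f.\lambda x.\,\Let k=\s{dup}\tup{f^{o(z)}x}_z\In g_n(\bg(k[0]),k). \]
This is a definable family, and the corresponding $d^\bullet$ represents $F$.
\end{proof}

Finally, consider a closed negative $\s{WS1}$ formula in the language of arithmetic, and let $G$ be its game in the standard model. Replace each atom by the one-move game, each quantifier by a countable product, and $\oslash$ by $\otimes$. This gives an extended formula on which $G$ is a decidable specification.

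\begin{corollary}\label{arithgames}
Every provably winning strategy on $G$ is the restriction of a program which respects $G$.
\end{corollary}
\begin{proof}
Extend the strategy by aborting as soon as Opponent leaves $G$. The extension is provably winning. Compose it with $\s e$ and apply Theorem \ref{main}.
\end{proof}

\section{Further Directions}

Three questions remain open.
\begin{itemize}
\item Does $\WS$ define memoisers? By Theorem \ref{main}, this is equivalent to its completeness for provably winning strategies. A simple test case is the map
\[ (\bot\lo A\otimes B)\to(\bot\lo A)\otimes(\bot\lo B) \]
which plays copycat and passes an exception to whichever component is active, and then to the other when it is next used. We know of no $\WS$ proof denoting it when $A=B=\bg\Nat$.
\item The authors of \cite{CLM} ask for a Peano arithmetic whose proofs have stateful content. Corollary \ref{arithgames} supplies the programs that such a system would need. To type them at first-order formulas requires a new way to eliminate $\s{abort}$, since the value of a position is then no longer computable.
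\item Clairambault's question for innocent strategies \cite{Cla} is not settled here. Our construction uses state to hide repeated questions from the environment, and an innocent strategy cannot do so.
\end{itemize}

\end{document}
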